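\documentclass[aps,prl,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}

\title{A sharp limit on the suppression of superradiance by light assisted collisions in Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the onset of superradiant Rayleigh scattering from a condensate that is depleted and heated by light assisted collisions during the pump pulse. The phenomenological coherence loss rate used so far is replaced by the exact recoil memory of the atoms, with light propagation and quantum noise retained. For long pulses we prove that no history of independent losses and symmetric recoil kicks lowers the scattering below that of a thermal gas with the same final atom number and momentum spread. At large gain the threshold diverges logarithmically with the loss rate, at about a tenth of the value previously estimated, but grows only as the square root of the rate of small kicks. In this model a threefold threshold increase requires pronounced loss or heating, however small the individual kicks are.
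\end{abstract}

\maketitle

An off-resonant laser beam turns an elongated Bose-Einstein condensate (BEC) into an amplifier for its own scattered light. Recoiling atoms interfere with atoms at rest, and the resulting density grating reflects more pump light into the end-fire mode \cite{Inouye,Schneble}. One-dimensional Maxwell-Schr\"odinger equations account well for this superradiant (SR) scattering at red detuning \cite{Zobay,Muller}.

At blue detuning SR scattering from dense clouds is suppressed \cite{Deng}. Kampel \textit{et al.} measured an increase of the threshold by up to a factor of three, and attributed it to resonant photons that are produced in light assisted collisions and trapped in the cloud \cite{Kampel}. Their rate equation gives
\begin{equation}
\frac{R_{th}}{R_0}=\frac{b_0-1}{b_0-\lambda},
\label{eq:old}
\end{equation}
where $b_0$ is the effective optical depth, $R$ the Rayleigh scattering rate, and $\lambda R$ the rate of incoherent light induced events per atom. They noted a difficulty. More than $60\%$ of the atoms would have to meet a trapped photon, yet little heating was seen, and they pointed to the different recoil of polaritons as a possible reason. Luo \textit{et al.} later found strong suppression together with severe heating on another transition. They described it by an effective line broadening factor and called for a theory of the difference \cite{Luo}. Neither description says how much heating a given threshold increase requires.

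Here we answer this question by deriving the threshold and the heating from the same microscopic events. We obtain a sharp inequality between them that needs no model of radiation trapping, and threshold laws that replace Eq.~(\ref{eq:old}). Our starting point is the Raman amplifier of Raymer and Mostowski, in which dephasing is a constant rate \cite{Raymer}. Doppler broadening at a fixed temperature \cite{Piovella,Wang,Uys} and recoil noise in collective recoil and free-electron lasers \cite{Robb,Fares} have also been treated before. In the present problem the light propagates through a medium whose momentum distribution changes during the amplification.

We consider the end-pumped geometry of \cite{Kampel}, with pulse length $T$ and gain constant $G=Rb_0$. The grating has wave number $q=2k$ and recoil frequency $\omega=\hbar q^2/2M$. We work in one dimension, neglect refraction and mean-field energy, and stay in the linear stage of SR scattering. Each atom independently undergoes two kinds of Poisson events. At rate $L_r$ it is removed, for instance by taking part in a collision. At rate $L_k$ it receives an axial kick $\delta p$, which changes its Doppler shift by $u=q\,\delta p/M$. The kicks are described by $\varphi(\tau)=\langle e^{iu\tau}\rangle$. Isotropic absorption and reemission of a photon gives $\varphi=(\sin\omega\tau/\omega\tau)^2$, but we leave $\varphi$ free.

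The correlation of the grating between times $t'$ and $t=t'+\tau\geq t'$ is then
\begin{equation}
C(t,t')=e^{-\int_0^t dt''\{L_r+L_k[1-\varphi(t-\max(t',t''))]\}}.
\label{eq:C}
\end{equation}
Such averages are familiar from velocity changing collisions in photon echoes \cite{Berman}. The integral starts at $0$, because an atom that was kicked or lost before the grating was written still affects the gain. A coherence loss rate misses this contribution.

Let $x\in[0,1]$ be the fraction of the cloud traversed by the backscattered light. As shown in the Supplementary Material, the light is propagated by $U(x)=e^{xGV}$, where $V$ is the causal integral operator on $[0,T]$ with kernel
\begin{equation}
V(t,t')=C(t,t')\left(1-e^{-2i\omega\tau}\right).
\label{eq:V}
\end{equation}
The number of backscattered photons, equal to the net number of recoil momenta given to the atoms, is
\begin{equation}
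N_2=G\int_0^1dx\;\mathrm{Tr}\left[U(x)\,C\,U(x)^\dagger\right].
\label{eq:N2}
\end{equation}
We define the threshold $R_{th}$ as the lowest pump rate at which $N_2$ reaches a fixed detection level $N_*$. Without incoherent events the threshold is $R_0$, and we write $G_0=R_0b_0$ and $\rho=R_{th}/R_0$. The second term in Eq.~(\ref{eq:V}) describes backward (Kapitza-Dirac) recoil and drops out for $\omega T\to\infty$. We call this the two-mode limit. It is the limit used in \cite{Kampel}, and applies when growth rate and Doppler width are small compared to $2\omega$.

Our central result holds in the two-mode limit at any gain. Let the kicks be symmetric, with rates and distributions that depend arbitrarily on time and position. Let $f$ be the fraction of atoms removed by the end of the pulse, and $\sigma$ the final rms Doppler shift of the others. Then
\begin{equation}
N_2\;\geq\;N_2^{\rm therm}\big((1-f)G,\sigma\big),
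\label{eq:main}
\end{equation}
where $N_2^{\rm therm}(G,\sigma)$ belongs to a lossless thermal gas, $C=e^{-\sigma^2\tau^2/2}$. Atoms hit by any class of kicks with $\varphi\geq0$, such as photon rescattering, may be counted in $f$ and left out of $\sigma$. The inequality is sharp, since equality is approached when the removals and many small kicks all occur at the start of the pulse. The collision rate, the number of rescatterings and the recoil per event do not appear in it. Only $f$ and $\sigma$ do, and both can be read from time-of-flight images.

To obtain the threshold itself we turn to steady, uniform rates and large gain. This means $GT\propto n^2$ and $\omega T,\,uT\propto n$, with $L_rT$ and $L_kT$ fixed and $n\to\infty$. Backward recoil can now be kept. The medium at time $t$ has the response
\begin{equation}
v(s,t)=\int_0^\infty\!d\tau\,(1-e^{-2i\omega\tau})\,e^{-s\tau-t\{L_r+L_k[1-\varphi(\tau)]\}}.
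\label{eq:v}
\end{equation}
Let $\gamma(p,t)$ be the largest positive real part of a root $s$ of $Gv(s,t)=p$, or zero if there is none, and set
\begin{equation}
\begin{split}
\Psi(a)&=\sup_{\mathrm{Re}\,p=a}\int_0^T\gamma(p,t)\,dt,\\
E&=\inf_{a>0}\,[a+\Psi(a)].
\end{split}
\label{eq:E}
\end{equation}
We prove that $\ln N_2\leq2E+o(n)$ for every kick distribution. Equality holds under two nondegeneracy conditions, which we verify for all symmetric kicks in the two-mode limit. Equation~(\ref{eq:E}) is related to the saddle point analysis of convective instabilities \cite{Briggs} and to the WKB theory of free-electron lasers \cite{Huang}.

In the two-mode limit an unperturbed condensate has $E=2\sqrt{GT}$, so the threshold condition is $E=2\sqrt{G_0T}$. Three cases can be solved explicitly. For removal at rate $\lambda R$ we find
\begin{equation}
\rho=\frac1z\ln\frac{1}{1-z},\qquad z=\frac{\lambda}{b_0}\,G_0T .
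\label{eq:log}
\end{equation}
For $z\geq1$ no pump rate reaches threshold, and this statement is exact at finite gain too. The critical $\lambda$ is smaller than in Eq.~(\ref{eq:old}) by the factor $G_0T$, which is about $12$ in the example below. The same events that damp the grating use up the gain medium, and the rate equation does not include this.

For many small kicks at rate $\lambda R$ and no removal we find instead
\begin{equation}
\rho=9T\sqrt{\frac{\lambda\langle u^2\rangle}{32J\,b_0}},\qquad
\sigma^2=\frac{32J}{81}\,\rho^3\,\frac{G_0}{T}.
\label{eq:sqrt}
\end{equation}
Here $J\simeq1.06$ is a definite integral, and the result holds for $\rho\geq9\pi/16J\simeq1.67$. The pole of Eq.~(\ref{eq:old}) is absent, because a stronger pump completes the amplification earlier, before the heating has built up. The energy deposited at threshold grows as the cube of the threshold increase.

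The third case is the thermal gas. It turns Eq.~(\ref{eq:main}) into a requirement on every heating history,
\begin{equation}
\sigma^2\geq\frac{\pi}{8}(1-f)^2\rho^2\,\frac{G_0}{T}
\quad\mbox{if}\quad(1-f)\rho\geq\frac8\pi .
\label{eq:heat}
\end{equation}
The sharp bound for smaller $\rho$ is Eq.~(\ref{eq:therm}).

The gain in \cite{Kampel} is moderate, so for a comparison we use bounds that hold at finite gain. That experiment has $2.2\times10^5$ atoms and $\omega T\simeq9.1$. As a representative detection level we take $N_*=7.8\times10^3$, a transfer of $3.5\%$, which corresponds to $G_0T=12.25$. A threefold threshold then requires $\sigma T>9$ if no atoms are lost, and $\sigma T>7$ if $20\%$ are lost. The rms axial momentum is $\hbar k\,\sigma/\omega$, so these values correspond to about $\hbar k$ and $0.8\,\hbar k$. If the cause is steady, uniform removal and photon rescattering, more than $83\%$ of the atoms must be hit. Smaller kicks therefore do not reconcile the threshold increase with weak heating, since their number has to grow until the accumulated spread is about one photon recoil.

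These numbers have limitations. The measured threshold was extrapolated from transfer curves, so our detection level only approximates its definition. At $\sigma\sim\omega$ backward recoil will change the required spread, and we have not proved Eq.~(\ref{eq:main}) at finite $\omega$. What the bound excludes is a solution with small $f$ and $\sigma\ll\omega$, where the two-mode description is appropriate. Forces correlated between atoms, lensing and saturation lie outside the model and remain possible causes. The coincidence of suppression and heating in \cite{Luo} agrees qualitatively with the bound. Their double-pulse method, applied in the end-pumped geometry, could test it by comparing heating before the pump pulse, Eq.~(\ref{eq:heat}), with heating during it, Eq.~(\ref{eq:sqrt}).

In conclusion, we have calculated the SR threshold of a condensate exposed to light assisted collisions without introducing a dephasing rate. Loss and small kicks lead to different threshold laws, and neither has the form given by the rate equation. A sharp inequality links the threshold to the observable loss and heating, and allows recoil based explanations of the detuning asymmetry to be tested without knowing how light is transported in the dense gas.

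\newpage
\onecolumngrid

\section{Supplementary Material}

\subsection{Derivation of the amplifier equation}

With the excited state eliminated and the pump undepleted, $N$ atoms couple to the flux normalized backscattered field $\varepsilon$ through
\begin{equation}
H=\hbar\sqrt{G/N}\sum_j\left[\varepsilon^\dagger(x_j)\,e^{iqz_j}+\mathrm{h.c.}\right].
\end{equation}
We neglect retardation, the initial momentum width of the BEC, and motion on the scale of the cloud, so the coarse position $x_j$ is fixed. The field obeys $\partial_x\varepsilon=-i\sqrt G\,b$, where $b\,dx=N^{-1/2}\sum_{x_j\in dx}e^{iqz_j}$. Removed atoms are omitted from the sums.

Without $H$, an atom moves as $z(t)=z+p_zt/M+X(t)$, where $X$ is the classical displacement caused by its kicks. A kick at time $t''<t$ adds $u\,[t-\max(t',t'')]$ to $q[X(t)-X(t')]$. For a Poisson process of rate $L$, the mean of a product of factors $\zeta$, one per event, is $\exp[-\int L\langle1-\zeta\rangle dt'']$. Taking $\zeta=0$ for a removal, the mean of $e^{iq[X(t)-X(t')]}$ is Eq.~(\ref{eq:C}). Since $q^2[z(t),z(t')]=-2i\omega\tau$, the two operator orderings give
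\begin{equation}
\langle e^{-iqz(t')}e^{iqz(t)}\rangle=e^{i\omega\tau}C(t,t'),\qquad
\langle e^{iqz(t)}e^{-iqz(t')}\rangle=e^{-i\omega\tau}C(t,t').
\label{eq:orderings}
\end{equation}
Averages carrying a net factor $e^{\pm iqz}$ or $e^{\pm2iqz}$ vanish in a cloud many wavelengths long. We extend $C$ to $t<t'$ as a Hermitian kernel and put $C_A=e^{-2i\omega\tau}C$. Being correlation functions, $C$ and $C_A$ are positive operators.

For $N\to\infty$ at fixed $G$, each atom responds linearly to $\varepsilon$. By the Kubo formula the response function is the difference of the two expressions in Eq.~(\ref{eq:orderings}). After removing a factor $e^{i\omega t}$ from $\varepsilon$ and from the free grating $b_{\rm f}$, we have
\begin{equation}
\partial_x\varepsilon=GV\varepsilon-i\sqrt G\,b_{\rm f},\qquad
\langle b_{\rm f}^\dagger(x',t')\,b_{\rm f}(x,t)\rangle=\delta(x-x')\,C(t,t').
\end{equation}
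For vacuum input, the output correlation $\langle\varepsilon^\dagger(t')\varepsilon(t)\rangle$ is therefore the kernel of $Q=G\int_0^1UCU^\dagger dx$. Its trace is Eq.~(\ref{eq:N2}).

From $V+V^\dagger=C-C_A\leq C$ we get $\partial_x(UU^\dagger)\leq GUCU^\dagger$, and hence $Q\geq U(x)U(x)^\dagger-1$ for all $x\leq1$. Together with $\mathrm{Tr}\,C\leq T$ this gives
\begin{equation}
\max_{x\leq1}\norm{U(x)}^2-1\;\leq\;N_2\;\leq\;GT\max_{x\leq1}\norm{U(x)}^2 .
\label{eq:sandwich}
\end{equation}

The second term of $V$ is a fixed compact operator conjugated by $e^{-2i\omega t}$. By the Riemann-Lebesgue lemma it tends strongly to zero as $\omega\to\infty$ at fixed $C$. Since $C$ has finite trace, $N_2$ converges to its value without that term. In this two-mode limit $V+V^\dagger=C$, so $Q=U(1)U(1)^\dagger-1$. Writing $U(1)=1+K$ and integrating the continuous kernel of $Q$ along the diagonal, we obtain
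\begin{equation}
N_2=G\int_0^TC(t,t)\,dt+\int_0^Tdt\int_0^tdt'\abs{K(t,t')}^2,\qquad
K=\sum_{j\geq1}\frac{(GV)^j}{j!}.
\label{eq:twomode}
\end{equation}
If $C$ depends on $x$, the same steps apply with an $x$-ordered exponential, and the first term is averaged over $x$.

An additional damping $e^{-\Gamma\tau}$ of the grating, for example by ground state collisions, multiplies $K$ by the same factor. It lowers $\ln N_2$ by at most $2\Gamma T$, and at fixed $\Gamma T$ it does not affect the large gain laws.

\subsection{Comparison with a thermal gas}

For symmetric kicks $\varphi$ is real, so Eq.~(\ref{eq:C}) is pointwise positive. All coefficients in Eq.~(\ref{eq:twomode}) are positive as well. Replacing $C$ by a pointwise smaller nonnegative kernel can therefore only lower $N_2$.

Label by $\xi$ the rates and kick distributions seen by an atom, which may depend on its axial and transverse position. Let $P_\xi$ be its probability of avoiding, up to time $T$, all events counted in $f$. These events have $1-\varphi\leq1$, so they contribute a factor of at least $P_\xi$ to Eq.~(\ref{eq:C}). For the other kicks we use $1-\cos\theta\leq\theta^2/2$ and $t-\max(t',t'')\leq\tau$. This gives
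\begin{equation}
C_\xi(t,t')\geq P_\xi\,e^{-\sigma_\xi^2\tau^2/2},\qquad\sigma_\xi^2=\int_0^TL_k\langle u^2\rangle\,dt'',
\label{eq:Cbound}
\end{equation}
where the integral runs over those other kicks. A related quasi-static bound is known for a single superposition exposed to a stationary force \cite{Dewan}.

We insert the right side of Eq.~(\ref{eq:Cbound}), averaged over the atoms in each slice, into Eq.~(\ref{eq:twomode}). The resulting operators are causal convolutions and commute for different $x$. The ordered exponential thus becomes an ordinary exponential of the kernel averaged over the whole cloud. Denoting this average by a bar, we have $1-f=\overline{P_\xi}$ and $(1-f)\sigma^2=\overline{P_\xi\sigma_\xi^2}$. Jensen's inequality gives
\begin{equation}
\overline{P_\xi\,e^{-\sigma_\xi^2\tau^2/2}}\geq(1-f)\,e^{-\sigma^2\tau^2/2}.
\end{equation}
A second use of monotonicity proves Eq.~(\ref{eq:main}).

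To evaluate the bound at finite gain, note that the thermal kernel $K(\tau)\geq0$ has the Laplace transform $e^{Gv(s)}-1$, with
\begin{equation}
v(s)=\frac1\sigma\,m\!\left(\frac s\sigma\right),\qquad m(y)=\int_0^\infty e^{-y\theta-\theta^2/2}\,d\theta .
\label{eq:mills}
\end{equation}
We have $m(0)=m''(0)=\sqrt{\pi/2}$ and $m'(0)=-1$. With $A=\sqrt{\pi/2}\,G/\sigma$ and $\mu=G/\sigma^2T$, the first and second moments of $K$ are $e^A\mu T$ and $e^A(\mu^2T^2+A/\sigma^2)$. The weight $\tau(T-\tau)$ is negative beyond $T$, so
\begin{equation}
\int_0^T\tau(T-\tau)K\,d\tau\geq e^AT^2\left[\mu-\mu^2-\frac{A}{(\sigma T)^2}\right].
\end{equation}
By the Cauchy-Schwarz inequality, the square of the left side is at most $(T^4/12)\int_0^T(T-\tau)K^2d\tau$. The last integral is the second term of Eq.~(\ref{eq:twomode}). Whenever the bracket is positive, it follows that
\begin{equation}
N_2^{\rm therm}(G,\sigma)\geq12\,e^{2A}\left[\mu-\mu^2-\frac{A}{(\sigma T)^2}\right]^2 .
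\label{eq:finite}
\end{equation}

In the example of the main text, $\rho=3$ means $GT=36.75$. For $\sigma T=9$ we have $A=5.118$ and $\mu=0.4537$, and Eq.~(\ref{eq:finite}) gives $1.1\times10^4$. For $f=0.2$ the effective $GT$ is $29.4$, and $\sigma T=7$ gives $A=5.264$, $\mu=0.6$ and $7.87\times10^3$. Both exceed $N_*=7.78\times10^3$, which follows from Eq.~(\ref{eq:ideal}) below. Since $N_2^{\rm therm}$ decreases with $\sigma$, the stated lower limits on $\sigma T$ follow. A reference threshold measured at red detuning cannot lie below the lossless $R_0$, so using it only strengthens these limits.

\subsection{Large gain limit}

We set $T=1$ and $G=n^2g$, and in this subsection measure $s$, $p$, $\gamma$, $\Psi$ and $E$ in units of $n$. Then $U(x)=e^{nxW}$, where $W$ has the kernel $n\,k_n(t,n\tau)$ with $\abs{k_n}\leq2g$. For steady rates,
\begin{equation}
-\ln C=L_rt+L_kt'[1-\varphi(\tau)]+L_k\int_0^\tau[1-\varphi(\tau')]\,d\tau' .
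\end{equation}
Hence $k_n(t,y)$ converges, uniformly for bounded $y$, to a continuous function. Its Laplace transform $w(s,t)$ is the scaled form of $Gv(s,t)$. Only these properties are used below. They also hold in the two-mode limit, for a thermal gas with $\sigma\propto n$, and for momentum diffusion, where $L_k(1-\varphi)$ becomes $D\tau^2/2$ with $D=L_k\langle u^2\rangle\propto n^2$.

Since $\abs{w}\leq2g/\mathrm{Re}\,s$, we have $\gamma\leq2g/\abs p$. For $p\neq0$ the roots with $\mathrm{Re}\,s\geq\epsilon>0$ lie in a bounded set, so $\gamma$ is continuous by Hurwitz's theorem. The two conditions for $\ln N_2=2nE+o(n)$ are:

(i) The infimum in Eq.~(\ref{eq:E}) is attained at a point $a_*>0$ where $\Psi$ is differentiable.

(ii) For some maximizing $p_*$ with real part $a_*$, the times with $\gamma(p_*,t)>0$ form an interval, on which a single simple root has the largest real part.

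We first compare the medium with a frozen one. Let $\beta(t)>0$ be continuous on $[t_0,t_1]$, with $w(s,t)\neq p$ on the line $\mathrm{Re}\,s=\beta(t)$. Define $B=e^{-n\int_{t_0}^t\beta}\,(p-W)\,e^{n\int_{t_0}^t\beta}$ on $L^2[t_0,t_1]$. We claim that for small $\eta$ and large $n$,
\begin{equation}
\norm h\leq c\,\norm{Bh}+c\,\norm h_{[t_1-\eta,t_1]},
\label{eq:frozen}
\end{equation}
and that the last term is absent if $\beta>\gamma$ throughout. Here and below, $c$ denotes constants independent of $n$.

To see this, freeze the coefficients at a time $t$. Then $B$ becomes a convolution with Fourier symbol $p-w(\beta(t)+i\nu,t)$. Its modulus has a lower bound $d>0$, uniform in $t$ and $\nu$, so on the whole time axis the frozen operator is bounded below by $d$. If $\beta>\gamma$, its inverse is causal by the Paley-Wiener theorem, and the bound survives truncation at $t_1$. Otherwise it survives up to an exponentially small error for functions that vanish within $\eta/2$ of $t_1$.

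Now take smooth cutoffs with $\sum_j\chi_j^2=1$ and supports shorter than $\eta/2$. All kernels are dominated by $2gn\,e^{-n\tau\min\beta}$. Acting on functions with one such support, $B$ differs from a frozen operator by a kernel whose row and column integrals are below $d/2$ for small $\eta$ and large $n$. By Schur's test, so is the norm of the difference. The same test gives $\norm{[B,\chi_j]}=O(1/n)$. Summing the squared bounds for the functions $\chi_jh$, and keeping those next to $t_1$ as a remainder when needed, proves Eq.~(\ref{eq:frozen}).

For the upper bound we choose $\beta=\gamma+\epsilon$ on $[0,1]$. Equation~(\ref{eq:frozen}) gives $\norm{(p-W)^{-1}}\leq c\,e^{n\int\beta}$, and the estimate persists in a neighborhood of $p$ independent of $n$. The spectrum of the Volterra operator $W$ is $\{0\}$, so $U(x)=\oint e^{nxp}(p-W)^{-1}dp/2\pi i$. We integrate along $\mathrm{Re}\,p=a$ and close the contour on the left by an arc so large that $\gamma\leq\epsilon$ on it. Finitely many neighborhoods cover the contour, and therefore
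\begin{equation}
\norm{U(x)}\leq c\,e^{n[ax+\Psi(a)+2\epsilon]}\qquad\mbox{for all }x\geq0 .
\label{eq:upper}
\end{equation}
With Eq.~(\ref{eq:sandwich}) this proves $\ln N_2\leq2nE+o(n)$, without using (i) or (ii).

For the lower bound take $p=p_*$ and a compact interval $[t_0,t_1]$ on which $\gamma>0$. By (ii) and compactness, $\beta=\gamma-\epsilon$ avoids the real parts of all roots when $\epsilon$ is small. The problem frozen at $t_0$ now has a root to the right of $\beta$, so its causal inverse is unbounded on the half line. On $[t_0,t_0+\ell/n]$ the rescaled $B$ converges in norm to this frozen operator. For $\ell$ large enough and all large $n$, there is thus a source of unit norm in this short interval whose response $h$ has norm above $2c$. Equation~(\ref{eq:frozen}) forces $\norm h_{[t_1-\eta,t_1]}\geq1$. We undo the exponential weight, let $\epsilon,\eta\to0$, and let $[t_0,t_1]$ exhaust the interval in (ii). The result is
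\begin{equation}
e^{n\Psi(a_*)-o(n)}\leq\norm{(p_*-W)^{-1}}\leq n\int_0^\infty e^{-na_*x}\norm{U(x)}\,dx .
\label{eq:laplace}
\end{equation}

We locate the dominant $x$ as in the G\"artner-Ellis theorem \cite{Dembo}. By (i), $\Psi'(a_*)=-1$. For any $\eta>0$ and small $\delta$ we then have $\Psi(a_*\pm\delta)\leq\Psi(a_*)\mp\delta+\delta\eta/2$. Equation~(\ref{eq:upper}) at $a_*\pm\delta$ shows that the region $\abs{x-1}>\eta$ contributes at most $e^{n[\Psi(a_*)-\delta\eta/2]+o(n)}$ to Eq.~(\ref{eq:laplace}). Some $x$ within $\eta$ of $1$ must therefore have $\norm{U(x)}\geq e^{n(E-a_*\eta)-o(n)}$.

Finally, $\norm{U(x)}\leq\norm{U(x-\eta)}\,\norm{U(\eta)}$ with $x-\eta\leq1$. Equation~(\ref{eq:upper}) with $\Psi(a)\leq2g/a$ gives $\norm{U(\eta)}\leq e^{2n\sqrt{2g\eta}+o(n)}$. Letting $\eta\to0$ and using Eq.~(\ref{eq:sandwich}) proves $\ln N_2\geq2nE-o(n)$.

In the two-mode limit with symmetric kicks, $w$ is the Laplace transform of a positive function. Then $\abs{w(s,t)}<w(\mathrm{Re}\,s,t)$ for nonreal $s$. The supremum in Eq.~(\ref{eq:E}) is thus attained at real $p$, where the real root is simple and dominant. Since $w$ does not increase with $t$ at real $s$, (ii) holds. The function $\gamma(a,t)$ is convex in $a$ and differentiable except at $a=w(0,t)$. For steady rates, $w(0,t)$ is either infinite or strictly decreasing in $t$, so for each $a$ at most one time is exceptional and $\Psi$ is differentiable. As $a+\Psi(a)$ diverges for $a\to0$ and $a\to\infty$, (i) holds too.

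\subsection{Threshold laws}

We return to physical units and stay in the two-mode limit. For removal at rate $L$ we have $C=e^{-Lt}$. With $y(t)=G(1-e^{-Lt})/L$ and $r=y(t)-y(t')$, the series in Eq.~(\ref{eq:twomode}) sums to $K=Ge^{-Lt}I_1(2\sqrt r)/\sqrt r$. Changing variables, with $Y=y(T)$, gives
\begin{equation}
N_2=Y+\int_0^Ydy\int_0^ydy'\,e^{-L\tau}\,\frac{I_1^2(2\sqrt r)}{r}.
\end{equation}
For $L=0$ this is the known result for a transient Raman amplifier \cite{Raymer},
\begin{equation}
N_{\rm id}(Y)=2Y(I_0^2-I_1^2)-\sqrt Y\,I_0I_1,
\label{eq:ideal}
\end{equation}
with the Bessel functions evaluated at $2\sqrt Y$. In general,
\begin{equation}
e^{-LT}N_{\rm id}(Y)\leq N_2\leq N_{\rm id}(Y).
\label{eq:removal}
\end{equation}
Reaching threshold thus requires $Y\geq G_0T$. For $L=\lambda R$ we have $Y<b_0/\lambda$, which rules this out when $z\geq1$. Since $\ln N_{\rm id}\sim4\sqrt Y$, the threshold at large gain is $Y=G_0T$, which is Eq.~(\ref{eq:log}).

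Any steady, uniform process with $\varphi\geq0$ has $C\geq e^{-Lt}$ with $L=L_r+L_k$, so it obeys the lower bound in Eq.~(\ref{eq:removal}). For $GT=36.75$ and $LT\leq1.8$ we have $Y>16$, and $e^{-1.8}N_{\rm id}(16)>8.1\times10^3>N_*$. At threshold the fraction of atoms hit must therefore exceed $1-e^{-1.8}>0.83$.

For momentum diffusion the response is Eq.~(\ref{eq:mills}) with $\sigma^2$ replaced by $Dt$. We parametrize the real root of $Gv=a$ by $y=s/\sqrt{Dt}$, which gives
\begin{equation}
t=\frac{G^2m(y)^2}{a^2D},\qquad s=\frac{G\,y\,m(y)}{a}.
\end{equation}
Growth stops at $y=0$, that is at $t_s=\pi G^2/(2a^2D)$. If $t_s\leq T$, an integration by parts yields
\begin{equation}
\Psi(a)=\int_0^{t_s}s\,dt=\frac{2J}{3}\frac{G^3}{a^3D},\qquad J=\int_0^\infty m(y)^3\,dy\simeq1.06 .
\end{equation}
The convex function $a+\Psi(a)$ is minimal at $a^4=2JG^3/D$, where $E=4a/3$. The threshold condition gives $a=\frac32\sqrt{G_0T}$. Inserting $D=\lambda R\langle u^2\rangle$ gives the first relation in Eq.~(\ref{eq:sqrt}), and inserting $D=\sigma^2/T$ gives the second. At threshold $t_s/T=9\pi/(16J\rho)$, which fixes the range of validity.

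For the thermal gas, Eq.~(\ref{eq:E}) reads $E=\min_{s\geq0}[sT+Gv(s)]$. If $T<G/\sigma^2$, the minimum lies at $s>0$, and (i) and (ii) hold. For longer pulses it lies at $s=0$, where $E=Gv(0)$. The lower bound on $N_2$ then follows by letting the pulse length approach $G/\sigma^2$ from below, since $N_2$ increases with $T$.

The condition $E\geq2\sqrt{G_0T}$ is equivalent to $G\geq(2\sqrt{G_0T}-sT)/v(s)$ for all $s\geq0$. Combining this thermal threshold with Eq.~(\ref{eq:main}), and writing $\kappa=\sigma\sqrt{T/G_0}$, we obtain at large gain
\begin{equation}
(1-f)\,\rho\;\leq\;\max_{y\geq0}\frac{\kappa\,(2-\kappa y)}{m(y)} .
\label{eq:therm}
\end{equation}
The right side is the thermal threshold and increases with $\kappa$. For $\kappa\geq\sqrt{8/\pi}$ the maximum lies at $y=0$ and equals $\sqrt{8/\pi}\,\kappa$, which gives Eq.~(\ref{eq:heat}).

\end{document}
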